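\documentclass[twocolumn,aps,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Spin gradient demagnetization cooling to the many-body ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lowering a magnetic field gradient can carry a lattice-trapped spin mixture to its many-body ground state in polynomial time. On a chain, or on a lattice of any dimension with helical boundary conditions, the gap of the domain wall is at least half the Zeeman step between successive sites, however strong the couplings. This holds for the superexchange model of a miscible bosonic Mott insulator, and for the half-filled Fermi-Hubbard model at every repulsion, where the constant is optimal. An explicit ramp prepares a cubic sample of $N$ atoms in a time $O(N^3\sqrt{\ln N})$ without any symmetry-breaking field. For isotropic ferromagnetic exchange, we show that a wide wall is magnetically ordered.
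\end{abstract}

\maketitle

The phases which a quantum simulator can reach are set by how cold it can be made. Medley \emph{et al.} cooled a Mott insulator to 350 picokelvin, near the predicted magnetic ordering temperature, by lowering a field gradient which separates two spin components~\cite{medley}. The case that this method can go further assumes an adiabatic ramp, and rests on calculations which neglect tunneling~\cite{weld} or treat the spins classically~\cite{natu}. These assumptions are uncontrolled once the Zeeman step falls below the superexchange energy, which is where quantum magnetism begins. Other ramps have since produced very cold Hubbard systems~\cite{xu}, with adiabaticity judged empirically. Here we remove these assumptions for the gradient method in an idealized geometry. We bound the gap along the whole ramp, and deduce that the exact interacting ground state is reached in polynomial time.

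The gradient is applied to a cubic lattice in $d$ dimensions along $\mathbf g=(1,L,\dots,L^{d-1})$, slightly off a lattice axis. Sites $\mathbf x$ with equal $\mathbf g\cdot\mathbf x$ are identified. These helical boundary conditions are periodic within the planes of constant field, and leave a tube of cross section $L^{d-1}$. For $d=1$ the tube is an ordinary chain. We label sites by the half-integers $j=\mathbf g\cdot\mathbf x+\frac12$, so that bonds join $j$ to $j+r$ with $r=1,L,\dots,L^{d-1}$. More generally, we allow any translation-invariant couplings of range $r\le R$; for the cubic lattice $R=L^{d-1}$. With $\hbar=k_B=1$, the Hamiltonian is
\begin{equation}
H=X+\varepsilon D,\qquad D=\sum_j j\,(S^z_j-\bar S_j).
\end{equation}
Here $\varepsilon>0$ is the Zeeman step, and $\bar S_j=-\frac12\,\mathrm{sgn}\,j$ describes a sharp domain wall. For bosons at unit filling, superexchange gives~\cite{duan}
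\begin{align}
X=\sum_{j,r}J_r\big[&\Delta_r(\tfrac14-S^z_jS^z_{j+r})\nonumber\\
&-S^x_jS^x_{j+r}-S^y_jS^y_{j+r}\big].
\end{align}
We assume $J_r\ge0$ and $|\Delta_r|\le1$. For spin-independent tunneling $\Delta=U_{\uparrow\downarrow}/U_{\uparrow\uparrow}+U_{\uparrow\downarrow}/U_{\downarrow\downarrow}-1$, so this covers the whole miscible regime. The $^{87}$Rb parameters of Ref.~\cite{weld} give $\Delta\approx0.99$. For fermions we keep the particle-hole excitations and take
\begin{equation}
X=-\sum_{j,r,\sigma}t_r(c^\dagger_{j\sigma}c_{j+r,\sigma}+\mathrm{h.c.})+\frac U2\sum_j(n_j-1)^2
\end{equation}
at half filling, with $t_r\ge0$ and $U\ge0$. In this case only odd $r$ are allowed ($L$ is odd), so that the lattice is bipartite. The total coupling is $\Lambda=\sum_rJ_r$ for bosons and $\Lambda=2\sum_rt_r+U/2$ for fermions.

A ``flip'' is a spin, or a fermionic orbital, whose state differs from that in the sharp wall. The Hilbert space is spanned by configurations with a finite number $F$ of flips. Each flip adds $|j|$ to $D$ for bosons and $|j|/2$ for fermions, so $F\le2\sqrt D$ and $F\le4\sqrt D$, respectively. At most $r+2F$ bonds of range $r$ join antiparallel spins. For fermions, at most $2r+2F$ hops of range $r$ are possible, and at most $F$ sites have $n_j\ne1$. Bounding $X$ by its absolute row sums gives
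\begin{equation}
\pm X\le\Lambda\,(R+4\sqrt D).
\label{form}
\end{equation}
Thus $H$ is defined as a quadratic form and has discrete spectrum. It conserves the integer $M=\sum_j(S^z_j-\bar S_j)$, and we call the states of given $M$ a sector. A finite sample consists of the $2\ell$ sites with $|j|<\ell$, the rest being frozen as in the sharp wall. For fermions this means open ends. For bosons the frozen spins add longitudinal fields at the ends.

The main result is that in every sector of the infinite tube the ground state is unique, and the gap above it satisfies
\begin{equation}
\gamma\ge\varepsilon/2.
\label{gap}
\end{equation}
The bound does not depend on $J_r$, $\Delta_r$, $t_r$, $U$, or the dimension. It therefore holds along any path in the plane of gradient and lattice depth on which the model applies. In a finite sample with $M=0$ we have $\gamma\ge\varepsilon/4$, provided that
\begin{equation}
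\ell\ge4\Lambda/\varepsilon+CR\ln\nu,\qquad \nu=1+R+\Lambda/\varepsilon .
\label{length}
\end{equation}
Throughout, $C$ denotes numerical constants. Now let $\varepsilon_f\le\Lambda$ satisfy Eq.~(\ref{length}), and apply the ramp
\begin{equation}
\varepsilon(t)=\varepsilon_f\sqrt{\tau/t},\qquad t_i\le t\le\tau,
\label{ramp}
\end{equation}
for any $0<t_i<\tau$. Up to a phase, the initial ground state then ends within a norm distance
\begin{equation}
\delta\le \frac{C\Lambda\,\nu\sqrt{\ln\nu}}{\varepsilon_f^2\,\tau}
\label{error}
\end{equation}
of the final ground state, where $\nu$ is evaluated at $\varepsilon_f$. For a large cubic sample with $N=2\ell\approx L^3$ atoms we may take $\varepsilon_f=16\Lambda/N$. The Zeeman energy across the entire sample is then only $16\Lambda$, and a time $\tau=CN^3\sqrt{\ln N}/(\Lambda\delta)$ suffices.

We begin with the gap. The proof combines an exact value for the cost of changing $M$ with the fact that the cheapest excitation must change $M$. Translation by one site commutes with $X$, raises $M$ by one, and changes $D$ to $D+M+\frac12$. The spectrum in sector $M$ is therefore that of sector $0$ shifted by $\varepsilon M^2/2$. If $E_0$ is the ground energy of sector $0$, then
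\begin{equation}
H\ge E_0+\varepsilon/2\quad\text{in all sectors }M\ne0.
\label{charge}
\end{equation}
The second ingredient concerns a finite sample, with its levels $\mathcal E_1\le\mathcal E_2\le\dots$ collected from all sectors and counted with multiplicity. We claim that \emph{$\mathcal E_1$ and $\mathcal E_2$ cannot both belong to one sector and lie strictly below all levels of the other sectors.}

To show this, we represent states by polynomials in a $2\ell\times2\ell$ matrix $A$. For bosons $A$ is diagonal, and the configuration with up spins on the set $I$ is represented by $\prod_{j\in I}A_{jj}$. For fermions $A$ is a general matrix, and we first substitute $c_{j\downarrow}\to(-1)^{j+1/2}c^\dagger_{j\downarrow}$. This makes the interaction $\frac U2\sum_j(n_{j\uparrow}-n_{j\downarrow})^2$ and gives both species the same real symmetric one-body Hamiltonian $h$. Half filling now means equal numbers of the two species. Following Lieb~\cite{lieb}, we write a state as a matrix $W_{II'}$ indexed by the occupied sets. Up to a constant, $H$ acts as
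\begin{equation}
W\mapsto \hat hW+W\hat h+\frac U2\sum_j[\hat n_j,[\hat n_j,W]],
\end{equation}
where $\hat h$ and $\hat n_j$ are second-quantized operators for one species. The eigenvectors can thus be chosen Hermitian. We represent $W$ by $\sum_{I,I'}W_{II'}\det A_{II'}$; the minors appearing here are linearly independent.

In both models an orthonormal eigenbasis becomes a set of linearly independent polynomials $p_a(A)$. They are real for Hermitian $A$, and homogeneous of degree $\ell+M$. Define
\begin{equation}
Q_\beta(A,B)=\sum_ae^{-\beta\mathcal E_a}\,p_a(A)\,p_a(B).
\end{equation}
Completeness and the Cauchy-Binet formula give $Q_0=\det(1+AB)$. Write $\mathrm{Im}\,A=(A-A^\dagger)/2i$, and call a polynomial stable if it has no zero with $\mathrm{Im}\,A$ positive definite. We need the Lee-Yang property
\begin{equation}
Q_\beta(A,B)\ne0\quad\text{if}\quad \mathrm{Im}\,A>0>\mathrm{Im}\,B .
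\label{LY}
\end{equation}
It holds at $\beta=0$, because $1+AB=(B^{-1}+A)B$ and $\mathrm{Im}(B^{-1}+A)>0$. Since $Q_\beta$ is $e^{-\beta H}$ applied to $Q_0$ as a polynomial in $A$, it suffices to show that each Trotter factor, with time step $\eta$, preserves stability. Hurwitz's theorem then gives Eq.~(\ref{LY}), as $Q_\beta$ is not identically zero.

For bosons, a longitudinal field only rescales a variable $x_j=A_{jj}$ by a positive number. For a bond we use a theorem of Borcea and Br\"and\'en~\cite{bb}. It states that a linear map on polynomials of degree at most one in each $x_j$ sends stable polynomials to stable ones or to zero, provided its image of $\prod_j(x_j+y_j)$ has no zero with all $x_j$ and $y_j$ in the upper half plane. The bond factor is invertible, and maps $(x_1+y_1)(x_2+y_2)$ to
\begin{align}
q={}&x_1x_2+y_1y_2+\kappa_1(x_1y_2+x_2y_1)\nonumber\\
&+\kappa_2(x_1y_1+x_2y_2),
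\end{align}
with $\kappa_1\pm\kappa_2=e^{\eta J(\pm1-\Delta)/2}$. The eigenvalues of this quadratic form are proportional to $1\pm(\kappa_1+\kappa_2)$ and $-1\pm(\kappa_1-\kappa_2)$. For $|\Delta|\le1$ exactly one is positive. Suppose that $q(\mathbf u+i\mathbf v)=0$ for real $\mathbf u$ and $\mathbf v$, with all entries of $\mathbf v$ positive. The imaginary part shows that $\mathbf u$ is $q$-orthogonal to $\mathbf v$. Since $q(\mathbf v)>0$, this forces $q(\mathbf u)\le0$. The real part $q(\mathbf u)-q(\mathbf v)$ is then negative, a contradiction.

For fermions, the one-body factor maps $p(A)$ to $p(e^{-\eta h}Ae^{-\eta h})$, which preserves stability. To treat the interaction at site $j$, let $Z$ be the identity matrix with its $j$th diagonal entry replaced by a phase $z$. Then
\begin{equation}
p(ZAZ^\dagger)=p_0(A)+z\,p_+(A)+\bar z\,p_-(A),
\label{phase}
\end{equation}
where $p_\pm$ collect the minors containing only row $j$ or only column $j$. The interaction factor maps $p$ to the right side evaluated at $z=e^{-\eta U/2}$. Let $p$ be stable and $\mathrm{Im}\,A>0$. The loop $ZAZ^\dagger$ lies in a convex set on which $p\ne0$, so its image does not wind around zero. The right side of Eq.~(\ref{phase}) is a real-affine map of $z$. If this map is invertible, a zero in the unit disk would give winding number $\pm1$. If it is not invertible, the disk and the circle have the same image. In either case there is no zero in the disk, and Eq.~(\ref{LY}) is proved.

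The claim now follows from a parity argument. Take $A$ and $B$ Hermitian, and let $P$ be a rank-one projector (diagonal for bosons). Minors are affine under rank-one changes, so
\begin{equation}
Q_\beta(A+xP,B+yP)=f_0+f_1x+f_2y+f_3xy
\end{equation}
with real coefficients. By Eq.~(\ref{LY}) and Hurwitz's theorem, this function is identically zero or has no zero with $\mathrm{Im}\,x>0>\mathrm{Im}\,y$. Its zeros lie on the M\"obius map $x=-(f_0+f_2y)/(f_1+f_3y)$, which exchanges the half planes if $f_0f_3<f_1f_2$. Hence
\begin{equation}
0\le f_0f_3-f_1f_2=\sum_{a<b}e^{-\beta(\mathcal E_a+\mathcal E_b)}w_{ab}(A)\,w_{ab}(B),
\label{rayleigh}
\end{equation}
where $w_{ab}=p_a\partial p_b-p_b\partial p_a$ and $\partial$ is the derivative along $P$. Suppose that the claim fails. All pairs which minimize $\mathcal E_a+\mathcal E_b$ then lie in a single sector, and for them $w_{ab}$ is homogeneous of \emph{odd} degree $2(\ell+M)-1$. The ratio $p_2/p_1$ is not constant, and the projectors $P$ span the allowed Hermitian matrices. We can therefore choose $A$ and $P$ with $w_{12}(A)\ne0$. For $B=-A$, each minimizing pair contributes $-w_{ab}(A)^2$ times the leading exponential. The sum in Eq.~(\ref{rayleigh}) is then negative at large $\beta$, which is impossible.

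A finite sample is a restriction of $H$ to a subspace, so it obeys Eq.~(\ref{charge}). By the claim, its second level in sector $0$ is also at least $E_0+\varepsilon/2$. As $\ell\to\infty$, the min-max principle shows that its levels decrease to those of the tube. This proves Eq.~(\ref{gap}).

For the finite-size bound it remains to show that Eq.~(\ref{length}) keeps the ground energy of the sample below $E_0+\varepsilon/4$. For fermions, $H\ge E_0$ holds even away from half filling. Indeed, by Lieb's inequality~\cite{lieb} the energy of a rectangular $W$ is at least the mean of the energies of $(W^\dagger W)^{1/2}$ and $(WW^\dagger)^{1/2}$, and both are half-filled states. Let $\psi$ be the ground state of the tube, and let the local operator $O_j$ undo a flip at $j$. Set $u_j=\|O_j\psi\|$, taking the larger of the two orbitals for fermions. Then $\langle O_j^\dagger[H,O_j]\rangle=\langle O_j^\dagger(H-E_0)O_j\rangle\ge0$. For $|j|>R$, the Cauchy-Schwarz inequality bounds the left side by
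\begin{equation}
-\chi\,\varepsilon|j|u_j^2+2\chi\Lambda\, u_j\max_{|k-j|\le R}u_k ,
\end{equation}
with $\chi=1$ for bosons and $\chi=\frac12$ for fermions. Beyond $j_0=R+4\Lambda/\varepsilon$, each $u_j$ is thus at most half of this maximum. Iteration gives $u_j\le2^{-(|j|-j_0)/R}$. Let $\Pi$ project onto configurations with no flips outside the sample. Only transfers across the two ends fail to commute with $\Pi$, and their total norm is at most $2\Lambda R$. Therefore
\begin{align}
\langle\psi|\Pi(H-E_0)\Pi|\psi\rangle&\le2\Lambda R\,\|(1-\Pi)\psi\|\nonumber\\
&\le C\Lambda R^{3/2}\,2^{-(\ell-j_0)/R}.
\end{align}
Since $\Lambda R^{3/2}/\varepsilon\le\nu^{5/2}$, Eq.~(\ref{length}) with a large enough $C$ makes the excess energy of the normalized state $\Pi\psi$ less than $\varepsilon/4$.

Next we turn to the ramp, working in sector $0$ of the finite sample with $\Lambda=1$. Put $s=1/\varepsilon$ and $K(s)=D+sX$. Under Eq.~(\ref{ramp}), the Schr\"odinger equation becomes $iv\,d\Psi/ds=K\Psi$ with the constant speed $v=s_f^2/2\tau$. Let $e(s)$ and $\psi(s)$ be the ground energy and the real normalized ground state of $K$. Let $G$ be the inverse of $K-e$ on the complement of $\psi$, with $G\psi=0$. The gap bound gives $\|G\|\le4$ for $0\le s\le s_f$. With $Y=X-e'$ we have $\psi'=-GY\psi$, and we set $\varphi=G\psi'$. If $V(s)$ is the propagator generated by $(K-e)/v$, then $(V^\dagger\psi)'=-iv[(V^\dagger\varphi)'-V^\dagger\varphi']$. Integration gives the usual adiabatic estimate~\cite{jansen}
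\begin{equation}
\delta\le v\Big(2\max_s\|\varphi\|+\int_0^{s_f}\|\varphi'\|\,ds\Big).
\label{adiabatic}
\end{equation}
Using $G'=-GYG-|\psi\rangle\langle\varphi|-|\varphi\rangle\langle\psi|$, one finds $\varphi'=-GY\varphi-2G^2Y\psi'-\langle\varphi|\psi'\rangle\psi$. In terms of $a=\|G^{1/2}Y\psi\|$ and $b=\|G^{1/2}YG^{1/2}\|$, this yields
\begin{equation}
\|\varphi\|\le8a,\qquad \|\varphi'\|\le24ab+16a^2 .
\label{phi}
\end{equation}

Both $a$ and $b$ are controlled by the concavity of $e(s)$. Equation~(\ref{form}) gives $|e(s)|\le|s|R+4s^2$ for all real $s$, and so $|e'|\le C\nu$ for $|s|\le2s_f$. Second-order perturbation theory gives $a^2=-e''/2$, whence $\int a^2ds\le C\nu$. For $0<\xi\le1$ define $\mu_\xi(s)=e'(s-\xi)-e'(s+\xi)$, using one-sided derivatives where necessary. Then $0\le\mu_\xi\le C\nu$ and $\int\mu_\xi\,ds\le C\nu\xi$. The inequalities $K(s\pm\xi)\ge e(s\pm\xi)$ imply
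\begin{equation}
\pm Y\le(K-e)/\xi+\mu_\xi .
\end{equation}
It follows that $b\le1/\xi+4\mu_\xi$ and $a^2\le(1/\xi+4\mu_\xi)\mu_\xi$. The choice $\xi=1$ shows that $a,b\le C\nu$. For $\lambda\ge2$, the choice $\xi=2/\lambda$ shows that $b>\lambda$ requires $\mu_\xi>\lambda/8$. This can happen only on a set of $s$ of measure at most $C\nu/\lambda^2$. Integrating over $\lambda$ gives $\int b^2ds\le C\nu\ln\nu$, and hence $\int ab\,ds\le C\nu\sqrt{\ln\nu}$. Equations~(\ref{adiabatic}) and~(\ref{phi}) now give Eq.~(\ref{error}).

The sample may start much hotter than the exchange energy. Suppose that it is in equilibrium in sector $0$ at a temperature $T_i\le\varepsilon_i$, with an initial step $\varepsilon_i\ge20R\Lambda$. By Eq.~(\ref{form}) and the min-max principle, its $k$th excitation energy is at least $\varepsilon_i/2$ times that of $D$. The levels of $D$ are counted by integer partitions, one for bosons and two for fermions. The partition function, measured from the ground state, is thus at most $\prod_{m\ge1}(1-e^{-m\varepsilon_i/4T_i})^{-2}$. After the ramp, the probability of being in the interacting ground state is at least
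\begin{equation}
1-\delta^2-Ce^{-\varepsilon_i/4T_i}.
\end{equation}
Superexchange therefore sets no floor on the cooling. Both errors can be made as small as desired, one by slowing the ramp and the other by raising the initial gradient.

For isotropic exchange, which is close to the case of $^{87}$Rb, we can also show that the final state is ordered. Take $\Delta_r=1$ and $J_r=J$ on the cubic lattice, and let constants depend on $d$. Then $X=\frac J2\sum_{j,r}(1-\sigma_{j,j+r})$, where $\sigma$ swaps two spins. Put $w=(J/\varepsilon R)^{1/3}$ and assume $w\ge1$. Consider a product state whose polar angle turns uniformly from $0$ to $\pi$ over $|j|<wR$. Its exchange energy is at most $CJR/w$, and its Zeeman energy is at most $C\varepsilon w^2R^2=CJR/w$. Both $X$ and $D$ are nonnegative, so the ground state satisfies
\begin{equation}
\sum_{j,r}\langle1-\sigma_{j,j+r}\rangle\le CR/w,\qquad\langle F\rangle\le CwR .
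\label{var}
\end{equation}
Now consider sites separated by $\rho\ge LR$. They are joined by a path of $k\le d\rho/R$ bonds, and their swap is a product of bond swaps in which each bond appears at most twice. The triangle inequality gives $\langle1-\sigma_{j,j+\rho}\rangle\le4k\sum_{\rm path}\langle1-\sigma\rangle$. Every configuration has at least $\rho$ antiparallel pairs at separation $\rho$, one in each residue class modulo $\rho$. Moreover, $S_j^+S_{j+\rho}^-+\mathrm{h.c.}$ equals the projector onto antiparallel spins minus $(1-\sigma_{j,j+\rho})$. Summing over $j$ and using Eq.~(\ref{var}), we obtain
\begin{equation}
\sum_j\langle S_j^+S_{j+\rho}^-+\mathrm{h.c.}\rangle\ge\rho\,\Big(1-\frac{C\rho}{wR}\Big).
\end{equation}
When $w\gg L$, we may take $\rho$ to be a small fixed fraction of $wR$. The transverse correlation is then of order one per flipped spin, at distances of order $w$ layers and at any offset across the tube.

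The constant in Eq.~(\ref{gap}) cannot be improved, and the geometry cannot be chosen freely. At $U=0$ each fermionic species fills a Wannier-Stark ladder of spacing $\varepsilon/2$, so Eq.~(\ref{gap}) is an equality. Interactions thus never reduce the gap below its free value. In contrast, take a two-leg ladder with rung tunneling $t_\perp$ and the gradient exactly along the legs. At $U=0$ its one-body levels are $\varepsilon j/2\pm t_\perp$, and the gap closes whenever $4t_\perp/\varepsilon$ is an odd integer. The helical geometry excludes such crossings because every site has its own Zeeman energy and all sites are related by translations.

Several practical limits remain. Chains can be realized directly, but for $d\ge2$ our proof does not cover open transverse boundaries or a harmonic trap. The bosonic result concerns the superexchange model at unit filling. We have proved magnetic order only for the isotropic ferromagnet. The ramp time is a sufficient one, which neglects technical heating and is too long for large present-day samples. We report no measured temperature.

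This work differs from earlier studies of interacting spins and fermions in a gradient~\cite{natu,eisler,mirasola,dobrzyniecki}, which are numerical or approximate. The closest rigorous results are the recent gap bounds for Lee-Yang Hamiltonians, for spins~\cite{rayudu,bravyi,wei} and for fermions~\cite{fermionLY}. Those bounds are proportional to an applied field along the ordering direction. In the present models that would be a uniform or staggered transverse field, and the bounds vanish without it. Equation~(\ref{gap}) needs no such field and holds at fixed magnetization. The method therefore keeps the insensitivity to uniform field noise which motivates the use of a gradient~\cite{medley}. The zero-free property for spins goes back to Asano and to Suzuki and Fisher~\cite{asano}, and a fermionic Lee-Yang theorem was first proved in Ref.~\cite{fermionLY}. Equation~(\ref{rayleigh}) is a form of the Rayleigh inequality for stable polynomials~\cite{branden}. Stability was used in Ref.~\cite{wei} to prove convexity of sector ground energies, which does not bound the gap within a sector. Our parity argument is related in spirit to the domination of the mass gap by the two-point function~\cite{simon}, and $e''$ has been used before to bound adiabatic path lengths~\cite{chiang}.

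Gradient demagnetization, in the geometry considered here, thus has a gap which no strength of superexchange or Hubbard repulsion can close. It connects two separated spin domains to the ground state of a strongly correlated magnet in polynomial time, with the gradient as the only time-dependent control.

\end{document}
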